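\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.61cm,right=2.61cm,top=2.72cm,bottom=2.72cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}

\begin{document}

\title[Singular exponents for LNT]{Uniqueness of the singular exponents for the Lin-Ni-Takagi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteras and F\"oldes proved that, for a given ball in $\R^N$ and every large $i$, the Lin-Ni-Takagi equation has, for some supercritical exponent, a singular radial Neumann solution crossing the constant equilibrium exactly $i$ times. We show that such an exponent exists if and only if the radius is below a threshold determined by the critical equation, and that the exponent is then unique. This holds for every $i$ when $N=3,4$, and for all but finitely many of the remaining pairs $(N,i)$. We also determine the exponent up to an error $O(1/i)$. Finally, for every ball and all large $i$, the corresponding upper bifurcation branch is an analytic curve that converges to the singular solution, and it oscillates infinitely often if the exponent is below the Joseph--Lundgren exponent.
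\smallskip

\noindent\textbf{Keywords.} Lin-Ni-Takagi equation, singular solutions, uniqueness, monotonicity in the exponent, bifurcation branches.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the exponents $p>p_S:=\frac{N+2}{N-2}$ for which the problem
\begin{equation}\label{LNT}
\left\{
\begin{aligned}
-\Delta u+u&=u^p,\quad u>0&\qquad&\text{in }B_R\setminus\{0\},\\
\partial_\nu u&=0&&\text{on }\partial B_R
\end{aligned}
\right.
\end{equation}
has a singular radial solution. The ball $B_R\subset\R^N$, $N\ge3$, is fixed. The equation describes steady states in chemotaxis \cite{LNT}, and the exponents in question are the candidates for the supercritical asymptotes of its bifurcation diagram.

For fixed $p$, the radial solutions were described by Miyamoto. Put $\theta=\frac2{p-1}$ and $A_{p,N}=[\theta(N-2-\theta)]^{1/(p-1)}$. Let $p_{JL}$ be the exponent of Joseph and Lundgren \cite{JL}, equal to $1+\frac4{N-4-2\sqrt{N-1}}$ if $N\ge11$ and to $\infty$ otherwise.

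\begin{thm}[\cite{Mi}]\label{thm:Mi}
Let $p>p_S$ and consider the equation $u''+\frac{N-1}ru'-u+u^p=0$ on $(0,\infty)$.
\begin{itemize}
\item[(i)] Exactly one positive solution $U_p^*$ satisfies $r^\theta U_p^*(r)\to A_{p,N}$ as $r\to0$. Its critical points form a sequence $R_p^1<R_p^2<\cdots$, and $U_p^*-1$ has exactly $i$ zeros in $(0,R_p^i)$.
\item[(ii)] The regular solution with $u(0)=\gamma>1$ is positive and oscillates around $1$. Its $i$-th positive critical point $r^i_{p,\gamma}$ tends to $R^i_p$ as $\gamma\to\infty$.
\item[(iii)] If $p<p_{JL}$, then $r^i_{p,\gamma}-R^i_p$ takes both signs for arbitrarily large $\gamma$.
\end{itemize}
\end{thm}

As in \cite{CF,Mi}, a singular solution is a radial solution with the behaviour in (i); see \cite{MN} for uniqueness results without a prescribed rate. Thus \eqref{LNT} has a singular solution that takes the value $1$ exactly $i$ times if and only if $p$ belongs to
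\[
\Pcal_i(R):=\{p>p_S:\ R_p^i=R\}.
\]
Casteras and F\"oldes showed that $p\mapsto R^i_p$ is continuous and tends to zero at infinity, and deduced the following.

\begin{thm}[\cite{CF}]\label{thm:CF}
If $R^i_{\tilde p}>R$ for some $\tilde p>p_S$, then $\Pcal_i(R)\neq\emptyset$.
\end{thm}

Their argument does not tell how many exponents there are, how large they are, or where the range of admissible radii ends. For the Keller-Segel equation, local uniqueness of the corresponding parameter was obtained in \cite{BCF} for almost every radius, by means of Sard's theorem. Our main result is global and concerns every radius. We denote by $\varrho_i$ the $i$-th critical point of the radial solution of $\Delta v+e^v=1$ with $r^2e^{v}\to2(N-2)$ as $r\to0$, which is constructed in Section \ref{sec:large}. It satisfies $\varrho_i/i\to\pi$.

\begin{thm}\label{thm:main}
The limit $R^i_{p_S}:=\lim_{p\downarrow p_S}R^i_p$ exists and is finite. There is a universal constant $K$ such that, if
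\[
N\in\{3,4\}\qquad\text{or}\qquad\max\{N,i\}\ge K,
\]
then $\Pcal_i(R)$ is empty for $R\ge R^i_{p_S}$ and consists of exactly one exponent $p^i(R)$ for $R<R^i_{p_S}$. The map $R\mapsto p^i(R)$ is a decreasing analytic diffeomorphism from $(0,R^i_{p_S})$ onto $(p_S,\infty)$.

For all $N\ge3$, $i\ge1$ and $R>0$, the set $\Pcal_i(R)$ is finite, and its elements satisfy
\begin{equation}\label{asy}
\Big|\,p-1-\frac{\varrho_i^2}{R^2}\Big|\le\frac{C_N}{i}.
\end{equation}
\end{thm}

The theorem rests on a monotonicity property.

\begin{thm}\label{thm:mono}
The function $p\mapsto R_p^i$ is real analytic on $[p_S,\infty)$, and $\partial_pR^i_p<0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\max\{N,i,p\}\ge K$, where $K$ is a universal constant;
\item[(ii)] $N\in\{3,4\}$, $i\ge1$ and $p\ge p_S$.
\end{itemize}
\end{thm}

We expect $\partial_pR^i_p<0$ to hold without exception. We have not proved it when $5\le N<K$, $i<K$ and $p<K$ hold simultaneously, and our proof gives no explicit value of $K$.

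Next, we turn to regular solutions. Let $j_i$ be the $i$-th positive zero of the Bessel function $J_{N/2}$. Bonheure, Grumiau and Troestler \cite{BGT} showed that a continuum $\Bcal^+_{i+1}$ of pairs $(p,u(0))$ bifurcates from $(1+j_i^2/R^2,1)$. It consists of regular radial Neumann solutions with $u(0)>1$ that take the value $1$ exactly $i$ times. In \cite{CF} and \cite{BCP}, the supercritical branches are expected to end at the solutions of Theorem \ref{thm:CF}, and to oscillate if the exponent is less than $p_{JL}$. We confirm this in the following range.

\begin{thm}\label{thm:branch}
For $N\ge3$ and $\bar p>p_S$ there is $C=C(N,\bar p)$ with the following property. If $p^*\in\Pcal_i(R)$, $p^*\ge\bar p$ and $ip^*\ge C$, then
\[
\Bcal_{i+1}^+=\big\{\big(P(\alpha),e^{\alpha/(P(\alpha)-1)}\big):\ \alpha>0\big\},
\]
where $P$ is analytic and $P(\alpha)\to p^*$ as $\alpha\to\infty$. The solutions converge to $U^*_{p^*}$ locally uniformly in $(0,R]$. If $p^*<p_{JL}$, then $P-p^*$ changes sign infinitely many times.
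\end{thm}

For each fixed ball, this applies to all large $i$.

Let us outline the proofs. We use $\e=1/(p-1)$ as the parameter, so that $p=\infty$ and $p=p_S$ become the endpoints of a compact analytic family. Large $i$ and large $p$ are then handled by a uniform bound on the $\e$-derivative of the critical points. For large $N$, the growth of the weight $r^{N-1}$ determines the sign of a Wronskian. For $N=3,4$ there is no large parameter. We first confine the orbit between two explicit curves, which settles $i=1$, and then carry the sign to all later critical points by a Pohozaev identity. Throughout we use Emden--Fowler variables, as in \cite{JL,Mi,CF}, and the classical Sonin--P\'olya function \cite[Section 7.31]{Sz}.

\section{Proof of Theorem \ref{thm:mono} (i).}\label{sec:large}

We first introduce the notation for the whole paper. Let $d=N-2$, $n=N-1$ and $\e=\frac1{p-1}$, so that $p\in[p_S,\infty]$ corresponds to $\e\in[0,d/4]$. With $s=\sqrt{p-1}\,r$ and $u=e^{\e v}$, the radial equation becomes
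\begin{equation}\label{eqv}
v''+\frac nsv'+\e v'^2+e^v-1=0.
\end{equation}
For functions of $s$, a prime stands for $d/ds$ and a dot for $d/dt$, where $t=\log s$. Set
\begin{gather*}
\sigma=s^2,\quad w=e^v,\quad W=\sigma w,\quad Y=-\dot v,\quad X=2-Y,\quad Z=\dot X,\quad M=s^du^2,\\
b_0=d-4\e\ge0,\quad W_0=b_0+d,\quad b=b_0+2\e X=\dot M/M,\quad a=(4+2b_0+W_0)^{-1}.
\end{gather*}
Then \eqref{eqv} is equivalent to
\begin{equation}\label{sys}
\dot X=\sigma-W+(d-\e Y)Y=\sigma+W_0-W-b_0X-\e X^2,\qquad\dot W=XW .
\end{equation}
For $\sigma=0$, the eigenvalues at the equilibrium $(0,W_0)$ solve $\mu^2+b_0\mu+W_0=0$, so their real parts are nonpositive. Since $d/dt=2\sigma\,d/d\sigma$, the Briot--Bouquet theorem gives a unique solution that is analytic in $(\sigma,\e)$ near $\{0\}\times[0,d/4]$ and equals $(0,W_0)$ at $\sigma=0$. It satisfies
\begin{equation}\label{exp}
X=2a\sigma+O(\sigma^2),\qquad W=W_0(1+a\sigma)+O(\sigma^2).
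\end{equation}
We work with this solution. Since $\e W_0=A_{p,N}^{p-1}$, it corresponds to $U_p^*$ when $0<\e<d/4$.

We also use $z=(1+\e)(u-1)/\e$, with $z=v$ if $\e=0$. It solves
\begin{equation}\label{eqz}
z''+\frac nsz'+f(z)=0,\qquad f=(1+\e)u(w-1),\quad f'(z)=(1+\e)w-\e,\quad f''(z)=\frac wu .
\end{equation}
In particular, $f=z+\frac12z^2+O(z^3)$ and $\partial_\e f=O(z^3)$. With $F(z)=\int_0^zf$, the energy $E=\frac12z'^2+F(z)$ satisfies $E'=-nz'^2/s$. Finally, as long as $Y>0$, the quotient $\lambda=\sigma(w-1)/Y$ satisfies
\begin{equation}\label{ric}
\dot\lambda=\lambda\big(N-\lambda-(1+\e)Y\big)-\sigma,\qquad\lambda(-\infty)=d-2\e .
\end{equation}

\begin{lem}\label{sonin}
Let $\ddot x+B\dot x+Q(x-\mu)=0$ on $(-\infty,t_*)$, where $Q>0$ and $2B+\dot Q/Q>0$. Assume that $x,\mu\to\mu_0$ and $\dot x^2/Q\to0$ as $t\to-\infty$. Then, for $t\le t_*$,
\[
S:=\big((x-\mu)^2+\dot x^2/Q\big)^{1/2}\le\int_{-\infty}^t|\dot\mu|.
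\]
In particular, $x\ge\mu_0$ if $\mu$ is nondecreasing, and $x\le\mu_0$ if $\mu$ is nonincreasing. These inequalities are strict unless $x$ is constant on $(-\infty,t]$.
\end{lem}

\begin{proof}
One has $S\dot S=-(x-\mu)\dot\mu-\big(B+\frac{\dot Q}{2Q}\big)\dot x^2/Q$.
\end{proof}

Let $Lx=\ddot x+b\dot x+Wx$ be the linearized operator, and put
\[
\varphi=\e\,\partial_\e v,\qquad\xi=-\tfrac12Y-\varphi,\qquad\kappa=4\e/W_0\le1 .
\]
Differentiating \eqref{sys} in $t$ and \eqref{eqv} in $\e$, we obtain
\begin{equation}\label{lin}
LX=2\sigma,\qquad L\varphi=-\e Y^2,\qquad\varphi=-\kappa+O(\sigma).
\end{equation}

\begin{lem}\label{global}
For every $\e\in[0,d/4]$, the solution $v$ is global. Its critical points $\rho_1<\rho_2<\cdots$ are nondegenerate, alternate with its zeros, and are analytic functions of $\e\in[0,d/4]$. On $(0,\rho_1]$ we have
\begin{equation}\label{Xpos}
0<X\le2,\qquad W\ge W_0,\qquad X\le4\sigma/W,\qquad|Z|\le2\sigma/\sqrt W .
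\end{equation}
Moreover, $z_1:=z(\rho_1)<0$, and for $s\ge\rho_1$ we have $z\ge z_1$ and $F(z)\le F(z_1)$.
\end{lem}

\begin{proof}
As long as $0<X<2$, the function $\mu=2/w$ increases and $2b+X>0$. Lemma \ref{sonin}, applied to $LX=2\sigma$, shows that $X$ cannot vanish before $Y$ does, and it gives \eqref{Xpos}.

Suppose that $Y$ never vanishes. If $w<1$ somewhere, then $\dot Y\le\sigma(w-1)\to-\infty$. Otherwise $\lambda>0$, while $\dot\lambda\le N^2/4-\sigma\to-\infty$. Both are impossible, so $\rho_1<\infty$. There $\dot Y\le0$, and since $v$ is not constant, $z_1<0$.

The rest is the standard argument, as in \cite{Mi}. The decay of $E$ gives the bounds on $z$. Hence $f(z)/z$ is bounded below by a positive constant, and $z$ oscillates by Sturm's theorem. A critical point is a nondegenerate maximum if $z>0$ and a nondegenerate minimum if $z<0$. The implicit function theorem completes the proof.
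\end{proof}

Thus $R^i_p=\sqrt\e\,\rho_i(\e)$ is analytic on $[p_S,\infty)$, and $\varrho_i=\rho_i(0)$. Differentiating $v'(\rho_i)=0$ yields
\begin{equation}\label{goal}
\sqrt\e\,\partial_\e\big(\sqrt\e\,\rho_i\big)=\tfrac12\rho_i+\e\,\partial_\e\rho_i=\frac{\xi'(\rho_i)}{v''(\rho_i)} .
\end{equation}
We have to show that this quantity is positive.

\begin{prop}\label{largei}
For fixed $N$, we have $\rho_i/i\to\pi$ uniformly in $\e$, and $|\partial_\e\rho_i|\le C_N$ for all $i\ge1$ and $\e\in[0,d/4]$.
\end{prop}

\begin{proof}
All estimates below hold for large $s$, uniformly in $\e$. By Lemma \ref{global}, $v$ is bounded, so $F$, $zf$ and $z^2$ are comparable. The function $\tilde E=E+\frac n{2s}zz'$ is comparable to $E$, and
\[
\tilde E'=-\frac n{2s}(z'^2+zf)-\frac{nN}{2s^2}zz' .
\]
This first gives $E\le Cs^{-c}$ for some $c>0$. It then gives $\tilde E'/\tilde E=-n/s+O(|z|/s+s^{-2})$, where the error is integrable. Hence
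\begin{equation}\label{decay}
C^{-1}s^{-n}\le E\le Cs^{-n}.
\end{equation}
By Sturm's theorem, the gaps between the zeros of $z$ tend to $\pi$, and so $\rho_i/i\to\pi$.

Since $n\ge2$, we have $z,z'=O(s^{-1})$ and $z''=-z+O(s^{-2})$. The function $\eta=s^{n/2}\partial_\e z$ satisfies
\[
\eta''+\big(1+z+O(s^{-2})\big)\eta=-s^{n/2}\partial_\e f=O(s^{-2}).
\]
Set $\Ecal=\eta'^2+\eta^2+\frac23\big[z(\eta^2-\eta'^2)+z'\eta\eta'\big]$. The terms of first order in $(z,z')$ cancel in $\Ecal'$, so $|\Ecal'|\le Cs^{-2}(\Ecal+\sqrt\Ecal)$. Thus $\Ecal$ is bounded, and $|\partial_\e z'|\le Cs^{-n/2}$. By \eqref{decay}, $|f(z(\rho_i))|\ge c\rho_i^{-n/2}$. Hence $\partial_\e\rho_i=(\partial_\e z'/f(z))(\rho_i)$ is bounded for large $i$. The remaining indices are covered by Lemma \ref{global}.
\end{proof}

\begin{prop}\label{largeN}
There is $N_0$ such that \eqref{goal} is positive for all $N\ge N_0$, $i\ge1$ and $\e\in(0,d/4]$.
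\end{prop}

\begin{proof}
In this proof $d$ is large and all constants are universal.

\emph{Step 1.} On $(0,\rho_1)$, \eqref{ric} gives $\dot\lambda<0$ when $\lambda=N$, and $\dot\lambda>d^2/16-\sigma$ when $\lambda=d/4$. Since $\lambda\to-\infty$ at $\rho_1$, we conclude that $\rho_1>d/4$ and that $d/4\le\lambda\le N$ for $s\le d/4$. As $\frac{d}{d\sigma}\log(1-1/w)=-\frac1{2\lambda}$, we obtain
\begin{equation}\label{gauss}
e^{-2\sigma/d}\le1-\frac1w\le e^{-\sigma/(2N)},\qquad\frac{\sigma(w-1)}N\le Y\le\frac{4\sigma(w-1)}d\qquad\text{for }s\le\frac d4 .
\end{equation}
By \eqref{Xpos}, $\mu=-\e Y^2/W$ satisfies $|\mu|\le1$ and $|\dot\mu|\le6\sigma$. Applying Lemma \ref{sonin} to $\varphi$, we find at $s_1=d^{3/4}$ that
\[
|v|+|v'|\le e^{-\sqrt d/4},\qquad|\varphi|+|\varphi'|\le Cd^{3/2}.
\]

\emph{Step 2.} Let $s\ge s_1$. As long as $s(|v|+|v'|)\le1/d$, both $v$ and $\varphi$ solve an equation
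\[
\zeta''+\frac\beta s\zeta'+q\zeta=h,\qquad|\beta-n|\le1,\quad|q-1|\le1/s,
\]
with $h=0$ and $h=-\e v'^2$ respectively. For $\Ecal=\zeta'^2+\zeta^2+\frac{96}s\zeta\zeta'$ we compute
\[
\Ecal'=-\frac{2\beta-96}s\zeta'^2-\frac{96q}s\zeta^2+\Big(2-2q-\frac{96(\beta+1)}{s^2}\Big)\zeta\zeta'+2h\Big(\zeta'+\frac{48}s\zeta\Big).
\]
The coefficient of $\zeta\zeta'$ is $O(d^{1/4}/s)$, so $\Ecal'\le-\frac{48}s\Ecal+3|h|\sqrt\Ecal$. Applying this first to $v$ and then to $\varphi$ gives
\[
|v|+|v'|\le2e^{-\sqrt d/4}(s_1/s)^{24},\qquad|\varphi|+|\varphi'|\le Cd^{3/2}(s_1/s)^{24}.
\]
By continuation, these bounds hold for all $s\ge s_1$. In particular, $b\ge d-1$ and $(1+\e)|\xi|\le\frac12$ for $s\ge s_2:=d^{7/8}$.

\emph{Step 3.} Let $J=-M\big[(\dot\xi+Y)(w-1)+wY\xi\big]$. From \eqref{sys} and \eqref{lin} we get $\frac d{dt}[M(\dot\xi+Y)]=-MW\xi$, and then
\[
\dot J=MwY^2\big[1+(1+\e)\xi\big].
\]
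By Step 2, $|J(s_2)|\le M(s_2)$, and $\dot J\ge\frac12MwY^2$ for $s\ge s_2$. On $[2s_2,3s_2]\subset(0,d/4)$ we have $M\ge2^{d-1}M(s_2)$, and \eqref{gauss} gives $w\ge1$ and $Y\ge e^{-18d^{3/4}}$. Therefore $J>0$ for all $s\ge3s_2$. At a critical point, $J=Ms\,\xi'v''$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono} (i)]
By Proposition \ref{largeN}, we may assume that $N<N_0$. By Proposition \ref{largei}, the quantity \eqref{goal} is at least $c_Ni-C_N\e$. Since $\e\le d/4$ and only finitely many dimensions remain, this is positive as soon as $i$ or $p$ exceeds a universal constant.
\end{proof}

\section{Proof of Theorem \ref{thm:mono} (ii).}

In this section $d\in\{1,2\}$, $0<\e\le c:=d/4$ and $T=\log\rho_1$. We use the following constants.
\[
\begin{array}{c|ccccccc}
 &w_*&\ell_-&\ell_+&F_*&\nu_*&B_*&\Phi_*\\ \hline
N=3&64/135&0.852&0.67&0.272&0.171&3.18&1.06\\
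N=4&2/3&0.551&0.47&0.125&0.113&2.56&1.01
\end{array}
\]
We begin with the orbit up to the first critical point.

\begin{lem}\label{trap}
On $(-\infty,T]$ we have $X\le2a\sigma$ and $X\le X(2-cX)\le Z\le2X$. Moreover,
\[
\tfrac12W_0(Y+Z)\le W\le16,\qquad d+4\le\rho_1^2\le2/a,\qquad w(\rho_1)\ge w_* .
\]
\end{lem}

\begin{proof}
The function $x=X/\sigma$ solves $\ddot x+(b+4)\dot x+(W+2b+4)x=2$. As long as $Z>0$, the last coefficient increases, so Lemma \ref{sonin} gives $x\le2a$. Eliminating $W$ from $LX=2\sigma$ by \eqref{sys}, and using $\sigma\ge X/(2a)$, we find
\begin{equation}\label{Zdot}
\dot Z=Y\big[\sigma-X(d-\e Y)\big]+Z(X-b)\ge XY(b_0+2-\e X)+Z(X-b).
\end{equation}
For $D=Z-X(2-cX)$, this inequality reads
\[
\dot D+\big(2+b-(1+2c)X\big)D\ge\tfrac18b_0(d+2)X^2Y\ge0 .
\]
As $t\to-\infty$, $D$ tends to $0$ and its coefficient tends to $2+b_0>0$. Hence $D\ge0$. In particular $Z\ge X>0$, so the argument continues up to $T$.

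Next, $\delta=2X-Z$ solves $L\delta=W\mu$ with $\mu=X^2+2\e Z^2/W$. By \eqref{Zdot}, $\dot Z\ge Z(X-b)$, whence
\[
\dot\mu\ge\frac{2Z}W\big[XW-\e Z(2b-X)\big].
\]
The function $2b-X$ is affine in $X\in[0,2]$, so it is at most $2\max\{b_0,d-1\}$. Also, $4\e\max\{b_0,d-1\}\le W_0$. Thus $\dot\mu\ge0$ as long as $\delta\ge0$. Since $\mu$ increases near $-\infty$ by \eqref{exp}, Lemma \ref{sonin} gives $\delta>0$ up to $T$.

It remains to derive the consequences. From $\frac d{dX}\log W=X/Z$ we get
\[
W\ge W_0e^{X/2}\ge\tfrac12W_0(Y+Z),\qquad W\le W_0(1-c)^{-1/c}\le16 .
\]
Integrating $\dot X\ge X(2-cX)$ gives $2a\sigma/(1+ca\sigma)\le X\le2a\sigma$. Therefore $1\le a\rho_1^2\le1/(1-c)\le2$, and we note that $1/a\ge d+4$. The lower bound on $X$ also gives $W\ge W_0(1+ca\sigma)^{1/c}$. Dividing by $\sigma$ and minimizing over $\sigma$, we obtain $w\ge aW_0(1-c)^{1-1/c}$. Finally, $aW_0\ge\frac15$ if $d=1$, and $aW_0=\frac13$ if $d=2$.
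\end{proof}

\begin{prop}\label{first}
At $s=\rho_1$ we have $\xi'>0$ and $\varphi^2+\varphi'^2/w\le1$.
\end{prop}

\begin{proof}
The function $-\e Y^2/W$ increases from $-\kappa$ to $0$, so the second claim follows from Lemma \ref{sonin}.

Put $\eta=\xi+1-\kappa=O(\sigma)$. By \eqref{lin}, $L\eta=\sigma\Gamma$ with $\Gamma=1-\kappa w+\e Y^2/\sigma$. From \eqref{exp} and Lemma \ref{trap},
\[
\Gamma(-\infty)=\frac{d+1-6\e}{d+1-3\e}\ge0,\qquad\dot\Gamma=\frac{\kappa Y}\sigma\Big[W-\frac{W_0}2(Y+Z)\Big]\ge0,\qquad\Gamma(T)=1-\kappa w(\rho_1)>0 .
\]
Let $\psi$ solve $L\psi=0$ with $\psi(T)=1$ and $\dot\psi(T)=0$. The function $M^2(\dot\psi^2+W\psi^2)$ has derivative $(2b+X)M^2W\psi^2\ge0$. Hence, on $(-\infty,T]$, $M\psi$ is bounded and $M|\dot\psi|\le4M(T)$. The Wronskian $H=M(\psi Z-\dot\psi X)$ satisfies
\[
\dot H=2M\sigma\psi,\qquad H(-\infty)=0,\qquad H(T)=M(T)Z(T)\ge2M(T).
\]
Green's formula and an integration by parts give
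\[
2M(T)\dot\xi(T)=\int_{-\infty}^T\Gamma\dot H\,dt=\Gamma(-\infty)H(T)+\int_{-\infty}^T\big(H(T)-H\big)\dot\Gamma\,dt .
\]
It therefore suffices to show that $H<H(T)$ on $(-\infty,T)$.

If this fails, $H$ attains its maximum at some $t_0<T$, where $\psi$ changes sign from positive to negative. So $\psi$ has at least two zeros in $[t_0,T)$. The function $\sqrt M\psi$ solves $\ddot y+qy=0$ with $q=W-b^2/4-\e Z\le16$, and its logarithmic derivative at $T$ is $d/2\le1$. Sturm comparison yields $T-t_0\ge\frac14(\pi+\arctan4)>1.1$. Since $X(t_0)\le2ae^{2t_0}\le4e^{-2(T-t_0)}$, we get
\[
H(t_0)=(M|\dot\psi|X)(t_0)\le16e^{-2.2}M(T)<2M(T),
\]
a contradiction.
\end{proof}

To go beyond $\rho_1$, we need some elementary inequalities for $f$. Define $z_\pm=\max\{\pm z,0\}$ and
\[
\Psi=zf-2F,\qquad\Theta=\frac{d\Psi}{dz}=zf'-f,\qquad\omega=\frac{(1+\e)u\,\Theta}{zf},\qquad m=\frac{f'}{f''}=u\Big(1+\e-\frac\e w\Big).
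\]
Since $f$ is convex, $\Theta\ge0$, and $\Psi$ has the sign of $z$.

\begin{lem}\label{elem}
We have $z_1\ge-\ell_-$, $F(z_1)\le F_*$, and $z(s)\le\ell_+$ for $s\ge\rho_1$. For $z\in[z_1,\ell_+]$ the following hold.
\begin{itemize}
\item[(a)] $2F\ge0.7z^2$ and $m\ge1-\frac n4z_->0$.
\item[(b)] $0\le\omega\le\frac{1+\e}2+\frac{z_+}{12(1+\e)}$.
\item[(c)] $\Psi\le\frac13z\Theta$ if $z\ge0$, and $|\Psi|\le\frac14(2F)^{3/2}$ if $z\le0$.
\item[(d)] The number $\nu=|\Psi(z_1)|/(2F(z_1))$ satisfies $\nu\le\nu_*$, and $\Psi\ge-2\nu F$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k(x)=(1+\e)e^{\e x}$. Then $z=\int_0^vk\,dx$ and $F=\int_0^vk^2(e^x-1)\,dx$. For $\log w_*\le x\le0$, the value $k(x)$ increases with $\e\in(0,c]$, because $|\log w_*|<1/(1+c)$. Evaluating at $\e=c$ and $w=w_*$ gives the bounds $\ell_-$ and $F_*$, and also $|z_1|/(6u(\rho_1))\le\nu_*$. Since $f''=e^{(1-\e)v}$ is increasing and $f''(0)=1$, we have $F\ge z^2/2+z^3/6$. This gives the bound $\ell_+$ and the first part of (a).

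For $z\ge0$ we have $m\ge1$. For $z<0$, using $1/u-1\ge\e\log(1/w)$,
\[
1-m=(1-u)\Big(1+\frac{\e(1/w-1)}{1/u-1}\Big)\le\frac{c|z|}{1+c}\Big(1+\frac{1/w_*-1}{\log(1/w_*)}\Big)\le\frac n4|z| .
\]

For (b), let $g(x)=\frac12\coth\frac x2-\frac1x$. This function is odd and increasing, and $g(x)\le x/12$ for $x\ge0$. The claim follows from $v\le z/(1+\e)$ and
\[
\omega=\frac w{w-1}-\frac\e{u-1}=\frac{1+\e}2+g(v)-\e g(\e v).
\]

The first part of (c) holds because $\Theta/z^2=\int_0^1xf''(xz)\,dx$ is increasing. For $z<0$, (b) gives $\Theta\le zf/(2u)$. Since $f(x)/x$ is increasing, Chebyshev's integral inequality yields
\[
|\Psi(z)|\le\frac1{2u}\int_z^0xf(x)\,dx\le\frac{|z|}{6u}\,2F(z).
\]
Together with (a) and $u\ge w_*^c>0.816$, this proves (c). It also proves $\nu\le\nu_*$.

Finally, the second derivative of $\Psi+2\nu F$ is $f''\cdot(z+2\nu m)$, and $m$ is increasing. On $[z_1,0]$ this function is therefore first concave and then convex. It vanishes at $z_1$ and has a double zero at $0$, so it is nonnegative there. For $z\ge0$, (d) is clear.
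\end{proof}

\begin{lem}\label{Phi}
The function $\Phi=u\varphi$ satisfies $|\Phi|\le\Phi_*$ for $s\ge\rho_1$.
\end{lem}

\begin{proof}
We first bound $y:=-sz'$. Let $\Acal^2=(sz'+z)^2+(N-3)z^2+2s^2F$ and $\Acal_1=\Acal(\rho_1)$. By Lemma \ref{elem} (c),
\[
(\Acal^2)'=-2(N-3)sz'^2-2s\Psi\le\frac{\Acal^3}{2s^2},\qquad\text{so}\qquad\frac1\Acal\ge\frac1{\Acal_1}\Big(1-\frac{\Acal_1}{4\rho_1}\Big).
\]
For $w<1$, the quotient $F/(1-w)$ is the mean of the decreasing function $(1+\e)^2x^{2\e-1}(1-x)$ over $[w,1]$, so it decreases with $w$. Also, $\rho_1^2(1-w(\rho_1))=Z(T)\le4$. Hence
\[
\Acal_1^2\le d\ell_-^2+\frac{8F_*}{1-w_*},\qquad\frac{\Acal_1^2}{\rho_1^2}\le\frac{d\ell_-^2}{d+4}+2F_* .
\]
These bounds give $\Acal\le2.8$ if $N=3$ and $\Acal\le2.25$ if $N=4$. Since $2s^2F\ge3.5z^2$, the Cauchy--Schwarz inequality gives $|y-z|+|z|\le\sqrt{9/7}\,\Acal\le B_*$. Thus $|y|\le B_*$ and $y+2z_-\le B_*$. By Lemma \ref{elem} (a) and $uw\ge w_*^{1+c}$,
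\[
uw(2nm-y)\ge\beta_*:=\begin{cases}0.393\cdot0.82,&N=3,\\ 0.544\cdot2.06,&N=4.\end{cases}
\]

By \eqref{lin}, $\Phi$ solves
\begin{equation}\label{eqPhi}
\Phi''+\frac ns\Phi'+f'\Phi=h:=-\frac{\e z'^2}{(1+\e)^2u}.
\end{equation}
For $\Ecal=\Phi^2+\Phi'^2/f'$, completing the square gives
\[
\Ecal'=\frac{2h\Phi'}{f'}-\frac{w(2nm-y)}{us}\Big(\frac{\Phi'}{f'}\Big)^2\le\frac{\e^2}{(1+\e)^4}\,\frac{y^2}{uw(2nm-y)}\,\frac{z'^2}s .
\]
The energy identity gives $\int_{\rho_1}^\infty z'^2s^{-1}ds\le F_*/n$. Therefore
\[
\Ecal-\Ecal(\rho_1)\le\frac{c^2}{(1+c)^4}\,\frac{B_*^2F_*}{n\beta_*}\le\begin{cases}0.11,&N=3,\\ 0.013,&N=4.\end{cases}
\]
For $w\in[w_*,1]$, Bernoulli's inequality gives $u^2\le1-\frac\e c(1-w^{d/2})\le1+\e-\e/w=f'/w\le1$. Hence $\Ecal(\rho_1)\le(\varphi^2+\varphi'^2/w)(\rho_1)\le1$ by Proposition \ref{first}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono} (ii)]
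Let $\chi=(1+\e)u\xi=\frac12sz'-(1+\e)\Phi$. By \eqref{eqz} and \eqref{eqPhi}, it solves $\chi''+\frac ns\chi'+f'\chi=-f-(1+\e)h$. It follows that
\[
\Xi:=s^n\big[\chi z'-\chi'z+z'\big(z-(1+\e)v\big)\big]\qquad\text{satisfies}\qquad\Xi'=(1+\e)s^n(vf-\Phi\Theta)+\tfrac12s^N\Theta z' .
\]
The value $\Xi(\rho_i)$ has the sign of \eqref{goal}, and $\Xi(\rho_1)>0$ by Proposition \ref{first}. It remains to prove that $\Xi(\rho_i)\ge\Xi(\rho_1)$.

Below, integrals and increments are taken between $\rho_1$ and $\rho_i$. The Pohozaev identity
\[
\big(s^N(z'^2+2F)+(N-2)s^nzz'\big)'=s^n(2zf-N\Psi)
\]
and Lemma \ref{elem} (d), in which equality holds at $z_1$, give
\[
\int s^N\Theta z'=\big[s^N\Psi\big]-N\int s^n\Psi\ge-\nu\big[2s^NF\big]-N\int s^n\Psi=-\int s^n\big(2\nu zf+N(1-\nu)\Psi\big).
\]
By Lemma \ref{Phi}, it is thus enough to check that
\[
(1+\e)(vf-\Phi_*\Theta)\ge\nu zf+\tfrac N2(1-\nu)\Psi\qquad\text{on }[z_1,\ell_+].
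\]
Multiply by $u/(zf)$ and put $x=z_+/(1+\e)$. We have $(1+\e)uv/z=\e v/(1-e^{-\e v})\ge1+\e v/2$. In view of Lemma \ref{elem} (c), the inequality follows from
\begin{equation}\label{final}
1+\frac{\e v}2\ge\omega\Big(\Phi_*+\frac N6(1-\nu)x\Big)+\nu u .
\end{equation}
The right-hand side increases with $\nu$, so we may take $\nu=\nu_*$.

If $z\le0$, the left-hand side is at least $1+\frac c2\log w_*>0.89$. The right-hand side is at most $\frac{1+c}2\Phi_*+\nu_*<0.88$.

If $z\ge0$, then $u=1+\e x$ with $\e x\le0.16$, and so $v\ge0.92x$. By Lemma \ref{elem} (b), it suffices to show that
\[
G(\e,x):=1-\nu_*+(0.46-\nu_*)\e x-\Big(\frac{1+\e}2+\frac x{12}\Big)\Big(\Phi_*+\frac N6(1-\nu_*)x\Big)>0
\]
for $0\le x\le\ell_+/(1+\e)$. The function $G$ is concave in $x$, and $G(\e,0)>0$. Moreover, $\e\mapsto G(\e,\ell_+/(1+\e))$ is concave. Its values at $\e=0$ and $\e=c$ exceed $0.08$ and $0.009$ if $N=3$, and they exceed $0.19$ and $0.013$ if $N=4$. This proves \eqref{final}, and the theorem.
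\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{global}, $R^i_p=\sqrt\e\,\rho_i(\e)$ has a finite limit as $p\downarrow p_S$ and tends to $0$ as $p\to\infty$. Under the stated condition on $(N,i)$, its derivative is negative on $[p_S,\infty)$ by Theorem \ref{thm:mono}. This proves the first part.

In general, $\e\rho_i(\e)^2-R^2$ is analytic on $[0,d/4]$ and does not vanish at $\e=0$, so it has finitely many zeros. At such a zero, Proposition \ref{largei} gives
\[
\Big|p-1-\frac{\varrho_i^2}{R^2}\Big|=\frac{|\rho_i(\e)^2-\rho_i(0)^2|}{\e\rho_i(\e)^2}\le\frac{C_N}i .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:branch}.}

Fix $\e_1$ with $\frac1{\bar p-1}<\e_1<d/4$. For $\e\in[0,\e_1]$ and $\alpha>0$, let $v_\alpha$ solve \eqref{eqv} with $v_\alpha(0)=\alpha$ and $v_\alpha'(0)=0$. This solution is global and oscillatory, by Theorem \ref{thm:Mi} (ii) if $\e>0$, and by the energy argument of Lemma \ref{global} if $\e=0$. Its positive critical points $\rho_i(\e,\alpha)$ are nondegenerate, hence analytic in $(\e,\alpha)$.

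\begin{lem}\label{reg}
The function $\rho_i$ extends continuously to $[0,\e_1]\times[0,\infty]$, with $\rho_i(\e,0)=j_i$ and $\rho_i(\e,\infty)=\rho_i(\e)$. On this set, $\rho_i/i\to\pi$ uniformly and $|\partial_\e\rho_i|\le C(N,\e_1)$.
\end{lem}

\begin{proof}
The quotient $v_\alpha/\alpha$ is analytic in $(\e,\alpha)$ up to $\alpha=0$. There it is the regular radial solution of $\Delta\psi+\psi=0$, whose critical points are the $j_i$.

For large $\alpha$, the function $\tilde v(x)=v_\alpha(e^{-\alpha/2}x)-\alpha$ solves $\Delta\tilde v+\e\tilde v'^2+e^{\tilde v}=e^{-\alpha}$ with $\tilde v(0)=0$. It depends smoothly on $(\e,e^{-\alpha})$. For $e^{-\alpha}=0$ it corresponds to the regular solution of the supercritical Lane--Emden equation, or of the Gelfand equation if $\e=0$. The orbit $(X,W)$ of that solution converges to $(0,W_0)$, see \cite{JL}.

Since $b_0\ge d-4\e_1>0$, this equilibrium is a hyperbolic sink, uniformly in $\e$. A quadratic Lyapunov function provides $s_*>0$ and a small ellipse around $(0,W_0)$ with the following properties for $s\le s_*$. The ellipse is positively invariant under \eqref{sys}, it contains the singular orbit, and the flow contracts on it at a uniform exponential rate in $t$. By compactness of $[0,\e_1]$, there is $x_0$ such that, for all $\e$ and all large $\alpha$, the orbit of $v_\alpha$ lies in the ellipse at $s=x_0e^{-\alpha/2}$, and $\partial_\e(X,W)$ is bounded there.

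The contraction now implies that, at $s=s_*$, the orbit converges to the singular one as $\alpha\to\infty$, uniformly in $\e$, and that $\partial_\e(X,W)$ remains bounded. Moreover, $v_\alpha$ has no critical point in $(0,s_*]$: we have $w>1$ for $s\le x_0e^{-\alpha/2}$, and $Y$ is close to $2$ afterwards. This proves the continuity of $\rho_i$.

Let $\hat\alpha=\min\{\alpha,1\}$. We have shown that $z/\hat\alpha$ is a continuous family in $C^1_{loc}[s_*,\infty)$, with nonvanishing Cauchy data, over the compact set $[0,\e_1]\times[0,\infty]$. We have also shown that $\partial_\e z/\hat\alpha$ is bounded in the same space. Hence the proof of Proposition \ref{largei} applies uniformly. It shows that $E$ is comparable to $\hat\alpha^2s^{-n}$ and that $|\partial_\e z'|\le C\hat\alpha s^{-n/2}$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Let $\e^*=1/(p^*-1)$, so that $R=\sqrt{\e^*}\rho_i(\e^*,\infty)$. We claim that there is $\e_2\in(\e^*,\e_1]$ such that, for all $\alpha\in[0,\infty]$,
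\[
\partial_\e\big(\sqrt\e\,\rho_i(\e,\alpha)\big)>0\quad\text{on }(0,\e_2],\qquad\sqrt{\e_2}\,\rho_i(\e_2,\alpha)>R .
\]
By Lemma \ref{reg}, the choice $\e_2=\e_1$ works for $i\ge i_1(N,\bar p)$. For $i<i_1$, the first property holds with a small constant $\e_2$. Since $p^*\ge C/i_1$, both $\e^*<\e_2$ and the second property hold if $C$ is large.

Consequently, the equation $\sqrt\e\,\rho_i(\e,\alpha)=R$ has a unique solution $\e(\alpha)$ in $(0,\e_2]$, and $\e(\alpha)<\e_2$. This function is continuous on $[0,\infty]$ and analytic on $(0,\infty)$, with $\e(0)=R^2/j_i^2$ and $\e(\infty)=\e^*$. Put $P=1+1/\e(\alpha)$. The resulting curve starts at the bifurcation point. It is open and closed in the set of regular radial Neumann solutions with $u(0)>1$ and exactly $i$ crossings. Hence it coincides with $\Bcal^+_{i+1}$. The convergence to $U_{p^*}^*$ follows from the proof of Lemma \ref{reg}, where $s_*$ can be taken arbitrarily small.

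By monotonicity in $\e$, the difference $P(\alpha)-p^*$ has the sign of $\sqrt{\e^*}\rho_i(\e^*,\alpha)-R=r^i_{p^*,\gamma}-R^i_{p^*}$, where $\gamma=e^{\e^*\alpha}$. If $p^*<p_{JL}$, this sign changes infinitely many times by Theorem \ref{thm:Mi} (iii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCF} D. Bonheure, J.-B. Casteras, and J. F\"oldes, \emph{Singular radial solutions for the Keller-Segel equation in high dimension}, J. Math. Pures Appl. \textbf{134} (2020), 204--254; arXiv:1808.06990.

\bibitem{BCP} D. Bonheure, J.-B. Casteras, and B. Premoselli, \emph{Classification of radial blow-up at the first critical exponent for the Lin-Ni-Takagi problem in the ball}, arXiv:2211.08962.

\bibitem{BGT} D. Bonheure, C. Grumiau, and C. Troestler, \emph{Multiple radial positive solutions of semilinear elliptic problems with Neumann boundary conditions}, Nonlinear Anal. \textbf{147} (2016), 236--273.

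\bibitem{CF} J.-B. Casteras and J. F\"oldes, \emph{Singular radial solutions for the Lin-Ni-Takagi equation}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:2002.07887.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1972/73), 241--269.

\bibitem{LNT} C.-S. Lin, W.-M. Ni, and I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations \textbf{72} (1988), 1--27.

\bibitem{Mi} Y. Miyamoto, \emph{Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 685--739.

\bibitem{MN} Y. Miyamoto and Y. Naito, \emph{Fundamental properties and asymptotic shapes of the singular and classical radial solutions for supercritical semilinear elliptic equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{27} (2020), Paper No. 52.

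\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol. 23, Providence, RI, 1975.

\end{thebibliography}
\end{document}
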